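# Transversal Dirac-type theorems without an absorption hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Hamann, Müyesser, Parczyk and Sgueglia showed that a Dirac-type theorem for a cyclic structure has a transversal version under three hypotheses: absorption, connection and a rainbow factor property. We remove the first, replace the third by a necessary condition, and weaken the second. We deduce that, for all but $O(\sqrt{k\log k})$ values of $\ell$, the transversal and uncoloured thresholds for $k$-uniform Hamilton $\ell$-cycles agree for every degree type $d$. For tight cycles we determine both thresholds when $k-d$ is odd and $d\ge52$, and we determine them up to $O(1/(k-d))$ in all cases.

## 1. Introduction

Fix $1\le d<k$ and put $r=k-d$. The *degree* of an $n$-vertex $k$-graph is its minimum $d$-degree divided by $\binom{n-d}{r}$.

A *link* is a $k$-graph $A$ on $[\ell+q]$, with $\ell\ge0$, $q\ge1$ and at least one edge, such that $i\mapsto i+q$ is an isomorphism from its *start* $A_s=A[\{1,\dots,\ell\}]$ to its *end* $A[\{q+1,\dots,q+\ell\}]$. Gluing copies of $A$ end to start gives an *$A$-chain*. Identifying the two ends of a chain gives an *$A$-cycle*. If $A$ is a single edge, so that $k=\ell+q$, these are $\ell$-paths and $\ell$-cycles. They are *tight* if $q=1$.

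Put $h=e(A)-e(A_s)$. Let $(H_c)_{c\in\Gamma}$ be $k$-graphs on a common $n$-set $V$, where $q\mid n$ and $|\Gamma|=hn/q$. A *transversal* Hamilton $A$-cycle uses exactly one edge from each $H_c$. We call the elements of $\Gamma$ *colours*.

The *threshold* of a property is the least $\delta$ such that, for every $\alpha>0$, the property holds whenever $n$ is large and all $k$-graphs involved have degree at least $\delta+\alpha$. We use the thresholds of four properties.

- $\delta_{\rm ham}$: there is a Hamilton $A$-cycle, provided $q\mid n$.
- $\delta_{\rm tr}$: there is a transversal Hamilton $A$-cycle.
- $\delta_{\rm con}$: any two disjoint ordered copies of $A_s$ are the start and end of an $A$-chain, of any length.
- $\delta_{\rm col}$: for two $k$-graphs $F,F'$ on the same vertex set, some copy of $A$ has one edge in $F'$ and all its other edges in $F$.

### Previous results

The main theorem of Gupta, Hamann, Müyesser, Parczyk and Sgueglia [7] gives $\delta_{\rm tr}\le\delta_0$ for $\delta_0\ge\delta_{\rm ham}$, provided three properties hold above degree $\delta_0$:

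- **Ab:** there is a short absorbing chain.
- **Con:** any two disjoint copies of $A_s$ are joined by a chain of bounded length.
- **Fac:** every collection of at most linearly few $k$-graphs, of size divisible by $e(A)$, has a transversal consisting of disjoint copies of $A$.

For $\ell$-cycles, I know of the following cases of $\delta_{\rm tr}=\delta_{\rm ham}$:

- graphs (Joos and Kim [10] proved the exact form);
- tight cycles with $r=1$ (Cheng, Han, Wang, Wang and Yang [3]);
- tight cycles with $r=2$ (Tang, Wang, Wang and Yan [20]);
- $\ell<k/2$ with $r\le2$, and $\ell=k/2<d$ [7].

There are also general transversal theorems for graphs of small bandwidth [2] and for tilings [13, 19].

More is known without colours. Lang and Sanhueza-Matamala [14, 15, 16] developed general frameworks for Hamilton $\ell$-cycles. Put $\beta_r=2^{-r}\binom r{\lfloor r/2\rfloor}$. For tight cycles, the known bounds valid for all $k$ and $d$ are
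$$1-\beta_r\le\delta_{\rm ham}\le1-\frac1{2r}.\tag{1}$$
The lower bound is due to Han and Zhao [8], who have a slightly better one for even $r$. The upper bound is from [14]. Lang, Schacht and Volec [17] showed that the lower bound is exact for $r=3$. Lin, Wang, Zhang and Zhou [18] showed this for odd $r$ and $d\ge2r\beta_r\approx1.6\sqrt r$.

### New results

**Theorem 1.** For every link $A$ and every $d$,
$$\max\{\delta_{\rm ham},\delta_{\rm col}\}\le\delta_{\rm tr}\le\max\{\delta_{\rm ham},\delta_{\rm col},\delta_{\rm con}\}.$$

Con gives $\delta_{\rm con}\le\delta_0$. Fac, applied to $F'$ and $e(A)-1$ copies of $F$, gives $\delta_{\rm col}\le\delta_0$. So Theorem 1 implies the main theorem of [7] with Ab deleted. It also determines $\delta_{\rm tr}$ whenever $\delta_{\rm con}\le\max\{\delta_{\rm ham},\delta_{\rm col}\}$. Neither $\delta_{\rm col}$ nor $\delta_{\rm con}$ can be omitted from the upper bound (Section 4).

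For $\ell$-cycles with $\ell>d$ we have $\delta_{\rm con}=1$, since an $\ell$-set may lie in no edge. Our most general result, Theorem 4, does not require all ends to be connectable. It gives the next two theorems.

**Theorem 2.** There is an absolute constant $C_0$ such that Hamilton $\ell$-cycles, $1\le\ell<k$, satisfy $\delta_{\rm tr}=\delta_{\rm ham}$ in each of the following cases:

(a) $\ell\le d$;

(b) $k-\ell\ge C_0\sqrt{k\log k}$ and $(k-\ell)\nmid k$, with $d$ arbitrary.

In most of these cases the common value is unknown. Part (a) includes all loose cycles and all codegree conditions.

**Theorem 3.** Consider tight Hamilton cycles with $r=k-d\ge3$.

(a) If $r=3$, or if $r$ is odd and $d\ge\min\{52,\,2r\beta_r\}$, then $\delta_{\rm tr}=\delta_{\rm ham}=1-\beta_r$.

(b) For all $d$, both $\delta_{\rm tr}$ and $\delta_{\rm ham}$ equal $1-\sqrt{2/(\pi r)}+O(1/r)$, with an absolute implied constant.

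Theorem 3 also improves the uncoloured results. Part (a) replaces the requirement $d\gtrsim1.6\sqrt r$ of [18] by a constant, and part (b) asymptotically closes the gap in (1). The proof uses the component theorem of [18]. I do not settle whether $\delta_{\rm tr}=\delta_{\rm ham}$ for every triple $(k,\ell,d)$.

Our *frames* are modelled on the Hamilton frameworks of [15, 16]. Working with blow-ups of bounded random samples, and the colour-covering condition, follow Lang [13]. We combine these ideas with the absorbing method of Rödl, Ruciński and Szemerédi.

## 2. Walks and frames

An edge of $A$ is *new* if it is not contained in $[\ell]$. There are $h$ new edges, and every edge of $A$ is a translate of a new edge by a multiple of $q$.

A *walk* with $t\ge1$ steps in a $k$-graph $F$ is a vertex sequence $x_1,\dots,x_{\ell+tq}$, with repetitions allowed, such that $\{x_{jq+i}:i\in a\}\in F$ for each new edge $a$ and each $0\le j<t$. We call these $th$ pairs $(a,j)$ its *slots*. Its *states* are the tuples $(x_{jq+1},\dots,x_{jq+\ell})$ for $0\le j\le t$. It is *closed* if its first and last states agree. Its *content* is the multiset $\{x_i:i>\ell\}$, viewed as an integer vector. Contents add under concatenation.

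In a *coloured walk*, each slot has a colour $c$ and its edge lies in $H_c$. The content then includes the colours, so it has $h$ colours for every $q$ vertices. A transversal Hamilton $A$-cycle is a closed coloured walk whose content contains each element of $V\cup\Gamma$ exactly once.

A *component* of $F$ is a maximal nonempty set $K$ of $\ell$-tuples such that there is a walk from any member to any member. A walk *meets* $K$ if one of its states lies in $K$. A *$K$-vector* is a sum of contents of closed walks of $F$ that meet $K$.

**Definition.** The link $A$ has a *frame at $\delta$* if for every $\alpha>0$ there is $s_0$ with the following property. Let $\mathcal G$ be the class of $k$-graphs with at least $s_0$ vertices and degree at least $\delta+\alpha$. Each $F\in\mathcal G$ can be assigned a component $K(F)$, containing an injective tuple, so that:

- **(F1)** If $F\subseteq F'$ are in $\mathcal G$ and $v(F')\le v(F)+q$, then $K(F)\subseteq K(F')$.
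- **(F2)** For every $\varepsilon>0$, every sufficiently large $F\in\mathcal G$ with $q\mid v(F)$ has a nonzero $K(F)$-vector whose mean entry is at least $1-\varepsilon$ times its largest entry.
- **(F3)** If $|L|=q$, $q\mid v(F)$ and $F,F-L\in\mathcal G$, then $\mathbf 1_L=u-u'$. Here $u$ is a sum of contents of closed walks of $F$ meeting $K(F-L)$, and $u'$ is a $K(F-L)$-vector of $F-L$.
- **(F4)** If $F,F'\in\mathcal G$ have the same vertex set, then some closed walk meeting $K(F)$ has one slot in $F'$ and all other slots in $F$.

**Theorem 4.** If $A$ has a frame at $\delta$, then $\delta_{\rm tr}\le\delta$.

We will often *splice* a family of closed walks that meet $K(F)$. To do so, fix a closed walk $B$ of $F$ with more than $\ell$ steps that starts at an injective state and visits every state of $K(F)$. Insert each member of the family into $B$ at a common state.

## 3. Proof of Theorem 4

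Suppose that every $H_c$ has degree at least $\delta+2\alpha$. Take $\mathcal G$ and $K$ from the frame for $\alpha$. Throughout, $n$ is large in terms of all constants.

### 3.1 Sampling and boxes

Call a subset of $V$ or $\Gamma$ *large* if it omits at most an $\alpha/(2k)$ fraction of that set.

**Lemma 5.** Fix $u$, and let $j$ be sufficiently large in terms of $u$, $k$ and $\alpha$. Let $c\in\Gamma$ and $U\subseteq V$ with $|U|\le u$. Let $z_1,\dots,z_j$ be independent, each uniform on a large subset of $V$. The probability that the $z_i$ are distinct and outside $U$, but $H_c[U\cup\{z_1,\dots,z_j\}]\notin\mathcal G$, is at most $e^{-\sqrt j}$.

*Proof.* Choose $d$ of the vertices in $U$ or in the sample, and condition on their values being given distinct vertices. Any $r$ other sampled vertices complete them to an edge with probability at least $\delta+3\alpha/2-o(1)$. Changing one $z_i$ changes the proportion of successful $r$-sets by $O(1/j)$. Apply the bounded differences inequality and a union bound over at most $(j+u)^d$ choices. ∎

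**Lemma 6.** Let $P\subseteq\Omega_1\times\dots\times\Omega_p$ have density at least $\gamma$. Choose $b$ independent uniform elements from each $\Omega_i$. The resulting product set, called a *box*, lies in $P$ with probability at least $\gamma^{b^p}$.

*Proof.* Apply Jensen's inequality once in each coordinate. ∎

In our applications $|\Omega_i|\to\infty$, so all the chosen elements are distinct with probability $1-o(1)$.

The *type* of a tuple of vertices and colours records which entries are equal, and which $k$-sets of its vertex entries are edges in which of its colours. A coloured walk on the entries of a tuple can be written as a *pattern* in the coordinate indices.

Suppose that all tuples in a box have this type. Then we may *lift* the pattern, replacing each occurrence of the index $i$ by any element of the $i$th side. The result is a coloured walk, because each slot involves $k+1$ distinct indices. We also allow fixed *root* entries, regarded as sides of size one.

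Tuples of bounded length have boundedly many types. We always fix one suitable pattern for each type, so our patterns have bounded length.

### 3.2 Connecting

An *$s$-pair* is an element $(X,c)\in V^s\times\Gamma$, where $s$ is always a multiple of $q$. It is *typical* if $X$ is injective and, for independent uniform $z_1,z_2,\ldots\in V$, with probability at least $3/4$ we have
$$H_c[X\cup\{z_1,\dots,z_j\}]\in\mathcal G\quad\text{for all }0\le j\le n^{1/3}.$$
For a typical pair write $K(X,c)=K(H_c[X])$. We let its type also record $K(X,c)$, as a subset of $[s]^\ell$.

A typical pair $(X,c)$ *serves* an injective tuple $S\in V^\ell$ if $H_c$ has a walk from $S$ to $K(X,c)$ and a walk from $K(X,c)$ to $S$, in each of which all positions other than those of $S$ are occupied by vertices of $X$. We call $S$ an *$(s,\gamma)$-port* if at least a $\gamma$ fraction of all $s$-pairs serve it. A typical $s$-pair is *$\gamma$-clean* if every injective state in $K(X,c)$ is an $(s,\gamma)$-port.

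**Lemma 7.** For every $\varepsilon>0$ and every sufficiently large $s$ there is $\gamma>0$ such that, for all large $V'\subseteq V$ and $\Gamma'\subseteq\Gamma$, all but an $\varepsilon$ fraction of $(V')^s\times\Gamma'$ is $\gamma$-clean.

*Proof.* By Lemma 5 and Markov's inequality, the fraction of atypical pairs in $(V')^s\times\Gamma'$ is at most $4\sum_{j\ge s}e^{-\sqrt j}+o(1)<\varepsilon/2$.

Fix a type of typical pair and an injective $\sigma\in[s]^\ell$ in its component. Let $P$ be the set of typical pairs $(X,c)$ of this type for which the subtuple $X_\sigma$ is not an $(s,\gamma)$-port. Let $p$ be the density of $P$ in $V^s\times\Gamma$, and suppose $p>0$.

By Lemma 6 with $b=2$, some $(X,c)\in P$ spans a box in $P$ together with at least a $p^{2^{s+1}}$ fraction of all pairs $(X',c')$. Each such pair serves $X_\sigma$. Indeed, take a closed pattern from $\sigma$ with more than $\ell$ steps. Lift its first state, or its last state, to $X_\sigma$, and lift everything else to $(X',c')$.

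Hence $p^{2^{s+1}}<\gamma$. Sum over the boundedly many types and tuples $\sigma$. If $\gamma$ is small, the typical pairs that are not clean have density at most $2^{-s-2}\varepsilon$ in $V^s\times\Gamma$, and so at most $\varepsilon/2$ in $(V')^s\times\Gamma'$. ∎

The *interior* of a coloured walk consists of its colours and of the vertices outside its first and last $\ell$ positions. A *connector* from $S$ to $T$ is a coloured walk from $S$ to $T$, with more than $\ell$ steps, whose interior elements are distinct and avoid $S\cup T$.

**Lemma 8.** Given $s^*$ and $\gamma$, there are $\xi>0$ and $t_0$ with the following property. If $S$ is an $(s,\gamma)$-port and $T$ is an $(s',\gamma)$-port, where $s,s'\le s^*$, then there are at least $\xi n$ connectors from $S$ to $T$ with at most $t_0$ steps and pairwise disjoint interiors.

*Proof.* Let $N$ be a large constant. Independently choose a random $s$-pair $(X,c)$, a random $s'$-pair $(Y,c')$ and a random $Z\in V^N$. With probability at least $\gamma^2$, the two pairs serve $S$ and $T$ respectively. Condition on such pairs. By typicality and Lemma 5, with probability at least $1/4$ all the following graphs lie in $\mathcal G$:

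- $H_c[X\cup Z']$ and $H_{c'}[Y\cup Z']$, for every initial segment $Z'$ of $Z$;
- $H_c[U\cup Z]$ and $H_{c'}[U\cup Z]$, for every $U\subseteq X\cup Y$.

Put $F=(H_c\cup H_{c'})[X\cup Y\cup Z]$. Repeated use of (F1) gives
$$K(X,c)\subseteq K(H_c[X\cup Z])\subseteq K(H_c[X\cup Y\cup Z])\subseteq K(F).$$
Likewise $K(Y,c')\subseteq K(F)$. So there is a coloured walk from $S$ to $T$, with more than $\ell$ steps, whose interior uses only entries of $(X,c,Y,c',Z)$.

Such tuples have density at least $\gamma^2/4$. They still have density at least $\gamma^2/8$ after we forbid $S\cup T$ and any sufficiently small linear number of other elements. Pass to a most common type, with $S$ and $T$ as roots. Lemma 6 gives a box in which the walk lifts to a connector avoiding the forbidden elements. Now choose connectors greedily. ∎

### 3.3 Absorbing and covering

A *rainbow chain* is a coloured walk with no repeated vertex or colour. A *packet* is a set of $q$ vertices and $h$ colours. A rainbow chain disjoint from a packet $\Pi$ *absorbs* $\Pi$ if another rainbow chain, with the same first and last states, uses exactly its elements together with $\Pi$.

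**Lemma 9.** There are constants $s_1,\gamma_1,t_1,\xi_1>0$ such that, for every packet $\Pi$, there is $t\le t_1$ for which at least a $\xi_1$ fraction of $V^{\ell+tq}\times\Gamma^{th}$ consists of rainbow chains that absorb $\Pi$ and whose ends are $(s_1,\gamma_1)$-ports.

*Proof.* Let $L$ and $J$ be the vertex set and colour set of $\Pi$. By Lemmas 5 and 7, we can choose $s_1$ and $\gamma_1$ so that at least half of all $s_1$-pairs $(X,c)$ are $\gamma_1$-clean, avoid $\Pi$, and satisfy
$$H_c[X\cup L],\quad H_{c'}[X],\quad H_c[X\setminus L']\ \in\mathcal G$$
for all $c'\in J$ and all $q$-sets $L'\subseteq X$. Fix such a pair and put $F=H_c[X]$.

The differences of $K(F)$-vectors form a group. By (F3) and (F1), it contains $\mathbf 1_{L'}$ for every $q$-set $L'\subseteq X$. As $s_1>q$, it therefore contains every vector in $\mathbb Z^X$ whose sum is divisible by $q$.

Applying (F3) to $H_c[X\cup L]$ gives closed walks of colour $c$ that together use each vertex of $L$ once. For each $c'\in J$, (F4) gives a closed walk on $X$ with one slot of colour $c'$ and all others of colour $c$. All these walks meet $K(F)$. Their total vertex content is $\mathbf 1_L+u$, where $u\in\mathbb Z^X$ has sum divisible by $q$. Write $u=u^--u^+$ with $K(F)$-vectors $u^\pm$.

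Let $\mathcal W^+$ consist of the walks above and the walks giving $u^+$. Let $\mathcal W^-$ consist of the walks giving $u^-$. Give the walks for $u^\pm$ colour $c$. The total contents of $\mathcal W^+$ and $\mathcal W^-$ differ by $\mathbf 1_\Pi$ plus a multiple of $\mathbf 1_{\{c\}}$. This multiple is zero, since every content has $h$ colours per $q$ vertices.

Splice each family into the same walk $B$, of colour $c$. We get closed coloured walks $Q^+$ and $Q^-$ that start at the same injective state of $K(F)$. Their contents differ by exactly $\mathbf 1_\Pi$, and $Q^-$ avoids $\Pi$.

Pass to a most common type among these pairs, with $\Pi$ as roots. By Lemma 6, a random box with large constant sides has distinct entries and consists of such pairs with probability at least some constant $\xi_1$. Lift $Q^-$ using prescribed distinct entries of the box. Its ends are ports, because all pairs in the box are clean. The walk $Q^+$ lifts to the same entries together with $\Pi$, with the same ends. Finally, the prescribed entries of an unconditioned random box form a uniformly random sequence. ∎

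We use the weak hypergraph regularity lemma [4] in its partite form. Given $p$, $\varepsilon$ and $P\subseteq\Omega_1\times\dots\times\Omega_p$ with all $\Omega_i$ sufficiently big, there is $M\le M_0(p,\varepsilon)$ with the following property. Each $\Omega_i$ can be split into $M$ equal clusters, leaving out fewer than $M$ elements, so that all but $\varepsilon M^p$ cells are *regular*. A cell is a product of clusters. It is regular if restricting each side to any subset of relative size at least $\varepsilon$ changes the density of $P$ by at most $\varepsilon$.

**Lemma 10.** For every $\varepsilon>0$ there are $s$ and $\gamma$ such that the following holds for every constant $b_0$. Let $V'$ and $\Gamma'$ be large, with $|\Gamma'|=h|V'|/q$. Then $V'\cup\Gamma'$ contains at most $n/b_0$ disjoint rainbow chains whose ends are $(s,\gamma)$-ports and which cover all but $\varepsilon n$ vertices of $V'$.

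*Proof.* Put $\varepsilon_1=\varepsilon/10$. Choose $s$ and $\gamma$ so that Lemma 7, and (F2) for $s$-vertex graphs, hold with $\varepsilon_1$. By averaging there are disjoint $V_1,\dots,V_s\subseteq V'$ of size $\lfloor|V'|/s\rfloor$ such that clean pairs have density at least $1-\varepsilon_1$ in $V_1\times\dots\times V_s\times\Gamma'$.

Apply the regularity lemma with $\varepsilon_1$. Call a cell *good* if it is regular and has density at least $1/2$. At least a $1-4\varepsilon_1$ fraction of the cells are good. Matching the clusters at random shows that there are at least $(1-4\varepsilon_1)M$ good cells with pairwise disjoint sides.

Let $b\ge b_0$ be a large constant. From each of these cells, repeatedly remove a box of clean pairs of one type, with $s$ vertex sides of size $b$ and a colour side of size $hsb/q$. Regularity and Lemma 6 allow this as long as an $\varepsilon_1$ fraction of each side remains. All sides shrink in the same proportion, up to $o(1)$.

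Consider one box. Let $w$ be the vector given by (F2) for its type, and let $w^*$ be its largest entry. Splice $\lfloor(1-\varepsilon_1)b/w^*\rfloor$ copies of the walks giving $w$. Since $b$ is large, each vertex index occurs at most $b$ times, so there are at most $hsb/q$ slots. The pattern therefore lifts to a rainbow chain in the box. This chain has at least $(1-3\varepsilon_1)sb$ vertices, and its ends are ports.

There are at most $n/b$ chains, and they cover at least a $1-9\varepsilon_1$ fraction of $V'$. ∎

### 3.4 Completing the cycle

Take the constants of Lemma 9, and take $\xi,t_0$ from Lemma 8 for $(s_1,\gamma_1)$. Choose $\nu>0$ small in terms of these and $\alpha$. Put $\eta=\xi_1\nu/4$ and choose $\mu\ll\eta$. Take $(s,\gamma)$ from Lemma 10 with $\varepsilon=\mu$. Implied constants below depend only on $A$, $t_0$ and $t_1$.

*Reservoir.* Put each element of $V\cup\Gamma$ into a set $W$ independently with probability $\mu$. By Lemma 8 and Chernoff's inequality, we can fix $W$ of size $O(\mu n)$ with the following property, for some constants $\xi_2,t_2>0$. Any two ports, each with parameters $(s_1,\gamma_1)$ or $(s,\gamma)$, have $\xi_2n$ connectors with at most $t_2$ steps and disjoint interiors inside $W$.

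*Absorbing chain.* For each $t\le t_1$, choose $\lceil\nu n\rceil$ independent random sequences from $V^{\ell+tq}\times\Gamma^{th}$. With high probability, every packet has at least $2\eta n$ absorbers as in Lemma 9 among them. The expected number of chosen sequences that meet $W$ or another chosen sequence is $O(\nu^2n)$. So with probability at least $1/2$ there are at most $\eta n$ of these.

Fix an outcome with both properties. Discard the sequences that meet $W$ or another sequence, and those that are not absorbers as in Lemma 9. Join the rest greedily using Lemma 8, avoiding $W$. This is possible because $\nu$ and $\mu$ are small compared with $\xi$. We obtain a rainbow chain $P_0$ with $O(\nu n)$ elements that contains at least $\eta n$ disjoint absorbers for every packet.

*Covering.* Remove $W$ and the elements of $P_0$. Then remove $O(\mu n)$ further elements to restore the ratio $h:q$ of colours to vertices. The remaining sets are large. Apply Lemma 10 with $b_0$ large in terms of $t_2/\xi_2$. Join the resulting chains and $P_0$ cyclically, using disjoint connectors in $W$.

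This gives a closed coloured walk whose content has no repeated element and misses $O(\mu n)$ vertices. The missed colours and vertices are in ratio $h:q$, so they split into at most $\eta n$ packets. Absorb these into distinct absorbers of $P_0$. The result is a transversal Hamilton $A$-cycle. ∎

## 4. Proof of Theorem 1

Taking all $H_c$ equal gives $\delta_{\rm tr}\ge\delta_{\rm ham}$. To see that $\delta_{\rm tr}\ge\delta_{\rm col}$, delete fewer than $q$ vertices so that $q\mid n$, and take one $H_c$ equal to $F'$ and all others equal to $F$. A transversal cycle contains the required copy of $A$.

For the upper bound we use the following observation.

**Lemma 11.** Let $\delta\ge\delta_{\rm ham}$ and let $s_0$ be large. Suppose that in every $F\in\mathcal G$ all ordered copies of $A_s$ lie in one component $K(F)$. Then (F1), (F2) and (F3) hold.

*Proof.* (F1) is immediate. A Hamilton cycle has the all-ones vector as its content, which gives (F2). For (F3), take Hamilton cycles of $F$ and of $F-L$. The first has a state avoiding $L$. This state is a copy of $A_s$ in $F-L$, so it lies in $K(F-L)$. ∎

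Let $\delta=\max\{\delta_{\rm ham},\delta_{\rm col},\delta_{\rm con}\}$, and let $s_0$ be large. Deleting boundedly many vertices from $F\in\mathcal G$ leaves degree at least $\delta+\alpha/2$. In particular, any two copies of $A_s$ are disjoint from a third, and can be connected through it. So Lemma 11 applies.

For (F4), take a copy $A'$ of $A$ with one edge $f\in F'$ and its other edges in $F$. Let $S_1$ and $S_2$ be its start and end. Let $T$ be a copy of $A_s$ in $F$ disjoint from $A'$. In $F+f$, find a chain from $T$ to $S_1$ avoiding $V(A')\setminus S_1$, and a chain from $S_2$ to $T$ avoiding $V(A')\setminus S_2$.

Together with $A'$, these chains form a closed walk from $T$ in which each vertex of $A'$ occupies exactly one position. So exactly one slot is occupied by $f$, and all other slots lie in $F$. Theorem 4 completes the proof. ∎

**Both extra terms are needed.** Factors of $K_{2,3}\cup C_4$ have $\delta_{\rm ham}=4/9$ and $\delta_{\rm tr}\ge1/2$ (see [19] and [7, Section 1]). With the link $A=K_{2,3}\cup C_4$ and $\ell=0$, we have $\delta_{\rm con}=0$. Alternatively, cut each $C_4$ at two opposite vertices. This gives a link with $\ell=2$ and the same cycles, consisting of $K_{2,3}$ and two paths with two edges each. For this link $\delta_{\rm col}=0$.

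## 5. Proof of Theorem 2

Now $A$ is a single edge, $k=\ell+q$ and $\delta=\delta_{\rm ham}$. We construct a frame at $\delta$. From here on, $V$ is the vertex set of the graph $F\in\mathcal G$ under consideration, and $n=|V|$ is large.

A walk is a sequence of ordered edges, each starting with the last $\ell$ vertices of the previous one. The next lemma records the flexibility available when $q\nmid k$; compare [12, 16].

**Lemma 12.** Suppose $q\nmid k$, and let $e$ be an edge.

(i) Any two injective $\ell$-tuples in $e$ are joined by a walk inside $e$.

(ii) The contents of closed walks inside $e$ generate the group of integer vectors on $e$ whose sum is divisible by $q$.

*Proof.* A *move* removes the first $q$ vertices of an ordering of $e$ and appends them in any order. Write the ordering around $\mathbb Z_k$. Successive moves then permute successive cyclic intervals of length $q$ arbitrarily. In $k$ moves these intervals start at all multiples of $\gcd(k,q)<q$. So they overlap and cover $\mathbb Z_k$, and their symmetric groups generate $S_k$. Hence any ordering can be changed to any other in a multiple of $k$ moves. This proves (i).

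It also shows that there is a closed walk whose number of steps is $1$ modulo $k$. There is another with exactly $k$ steps. So the group generated in (ii) contains a vector with sum $q$, and it remains to obtain $\mathbf 1_x-\mathbf 1_y$ for distinct $x,y\in e$.

Put $a=\lfloor k/q\rfloor$. Start with $x$ and $y$ in the first two positions, noting that $q\ge2$. Always append $x$ at position $\ell+1$ and $y$ at position $k$. Then $x$ is removed every $a$ moves and $y$ every $a+1$ moves. After $a(a+1)$ moves both are among the first $q$ vertices, having been appended $a+1$ and $a$ times respectively.

Exchange $x$ and $y$ in every ordering except the first. This gives a walk with the same first and last states whose content differs by $\mathbf 1_x-\mathbf 1_y$. Close both walks in the same way, using (i). ∎

An *$\ell$-component* of $F$ is a class of edges under the transitive closure of the relation $|e\cap e'|\ge\ell$. If $q\nmid k$, Lemma 12(i) shows that the injective $\ell$-tuples lying in the edges of one $\ell$-component form a component.

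### 5.1 The case $\ell\le d$

It suffices to show that all injective $\ell$-tuples lie in one component. Then Lemma 11 gives (F1)–(F3). Any edge of $F'$ is a step between two such tuples, and closing it up in $F$ gives (F4). It is enough to join tuples $S,S'$ that differ in one coordinate.

*Suppose $q\mid k$.* When $k\mid n$, a Hamilton $\ell$-cycle contains a perfect matching. The $k$-sets having even intersection with a fixed set of odd size about $n/2$ contain no perfect matching, so $\delta\ge1/2$. Since $\ell\le d$, some $q$-set $Z$ therefore completes both $S$ and $S'$ to edges. Then $SZS'$ is a walk.

*Suppose $q\nmid k$ and $\ell<d$.* Then $S\cup S'$ lies in an edge, and Lemma 12 applies.

*Suppose $q\nmid k$ and $\ell=d$.* We first show that $\delta\ge2^{-q}$, following [8]. Split the vertices into equal parts $X,Y$. Take the $k$-sets with at most $\lfloor(d-1)/2\rfloor$ vertices in $X$, and those with at most $\lceil(d-1)/2\rceil$ vertices in $Y$. Each $d$-set satisfies exactly one of these two conditions. So the degree is at least $2^{-q}-o(1)$, and all edges of an $\ell$-cycle are of the same kind.

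A Hamilton $\ell$-cycle has $n/q$ edges and covers each vertex at least $\lfloor k/q\rfloor\ge(d+1)/q$ times. Its average edge would thus have at least $(d+1)/2$ vertices in each part, which is impossible. This proves $\delta\ge2^{-q}$.

Consequently, the $q$-sets completing $S$ to an edge of $F$ cover more than $n/2$ vertices, and the same holds for $S'$. A vertex covered by both families gives edges through $S$ and $S'$ that share $\ell$ vertices. Apply Lemma 12. ∎

### 5.2 The case of large $q$

Assume $q\nmid k$ and $q\ge C_0\sqrt{k\log k}$. Taking $C_0$ large forces $k$ to be large.

Each vertex of an $\ell$-cycle lies in fewer than $2k/q$ edges. So the $k$-sets meeting a fixed set of size $\lfloor n/(2k)\rfloor$ contain no Hamilton $\ell$-cycle. Also, a tight Hamilton cycle contains a Hamilton $\ell$-cycle when $q\mid n$. With (1), this gives
$$\max\Big\{\frac1{2k},\,1-e^{-r/(2k)}\Big\}\le\delta\le1-\frac1{2k}.\tag{2}$$

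Put $\theta=k^{-3}$ and $\Delta=\lfloor q/3\rfloor$. By the bounded differences inequality, two subsets of $V^j$ at Hamming distance at least $\Delta$ have product of densities at most $e^{-\Delta^2/j}$. For large $C_0$ we therefore have:

$(*)$ For $j\le k$, any two subsets of $V^j$ of density at least $\theta/2$ contain tuples that differ in at most $\Delta$ coordinates.

**The component and (F1).** For a $d$-set $S$, partition the $r$-sets that complete $S$ to an edge according to the $\ell$-component of that edge. By $(*)$, the parts cannot be divided into two groups that both have density at least $\theta$. Their total density exceeds $3\theta$. Hence one part contains everything except a set of density less than $\theta$.

If two $d$-sets differ in one vertex, $(*)$ gives edges from their dominant parts that share at least $k-\Delta-1\ge\ell$ vertices. So all dominant parts belong to one $\ell$-component $R=R(F)$, which has degree at least $\delta+\alpha-\theta$. Let $K(F)$ be the corresponding component. By $(*)$, $R$ is the only $\ell$-component of density at least $\theta$. This implies (F1).

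**Proof of (F2).** We alter the edges at one vertex so as to force a Hamilton cycle into $R$. Fix $v\in V$. Form $F^*$ by deleting all edges through $v$, and adding $g\cup\{v\}$ for every $(k-1)$-set $g\not\ni v$ that lies in an edge of $R$.

The $d$-sets avoiding $v$ keep degree at least $\delta+\alpha-o(1)$. For a $(d-1)$-set $T\not\ni v$, the $(r+1)$-sets completing $T$ to an edge of $R$ have density at least $\delta-\theta$. By the Kruskal–Katona theorem, $T\cup\{v\}$ has degree at least $(\delta-\theta)^{r/(r+1)}-o(1)$ in $F^*$. This exceeds $\delta$ by a positive constant, because (2) gives
$$\delta-\delta^{1+1/r}\ge\frac{\delta(1-\delta)}r\ge\frac1{4k^2}>\theta.$$

So $F^*$ has a Hamilton $\ell$-cycle. Deleting its edges through $v$ leaves an $\ell$-path $e_1,\dots,e_m$ in $F$ that covers all but $O_k(1)$ vertices. The edge $e_1$ shares $\ell$ vertices with one of the sets $g$. Hence the whole path lies in $R$.

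Let $p=\lfloor\sqrt n\rfloor$. For each $i\le p$, traverse $e_i,\dots,e_{m+1-i}$ forwards and then backwards, turning inside each end edge in $O_k(1)$ steps by Lemma 12. Add the contents of these $p$ closed walks. A vertex lies in an end edge for only $O_k(1)$ values of $i$. So every entry is at most $2p+O_k(1)$, and all but $O_k(p)$ entries equal $2p$. This proves (F2).

**Splitting.** Say that a $k$-set $e$ *splits* if it has disjoint subsets $D_1,D_2$, each of size at most $\Delta$, such that each $e\setminus D_i$ lies in an edge of $R$.

**Lemma 13.** More than a $1-\delta$ fraction of all $k$-sets split.

*Proof.* Call a tuple of length at most $k$ *heavy* if a uniformly random extension to length $k$ is an ordered edge of $R$ with probability at least $\theta$. Every injective tuple of length at most $d$ is heavy.

Let $x\in V^k$ be uniform. Call $j\in\{0,\dots,k\}$ a *cut* if both $(x_1,\dots,x_j)$ and $(x_{j+1},\dots,x_k)$ are heavy. Given a heavy prefix, $(*)$ shows that all but a $\theta/2$ fraction of suffixes can be changed in at most $\Delta$ places to complete it to an edge of $R$. The same holds with prefix and suffix exchanged. Hence
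$$\Pr(x\text{ splits})\ge\Pr(x\text{ has a cut})-(k+1)\theta-o(1).\tag{3}$$
If $d\ge r$, then $d$ is a cut of every injective $x$, and (2) finishes the proof.

Suppose $d<r$. Put $w=k/r\in(1,2)$ and $z=e^{-w/r}$. By (2), $\delta\ge0.39/w$. Since $e^{-w}\le1/(ew)$, we have $\delta-k\theta\ge z^r$.

Fix an injective $d$-tuple $y$ and $1\le i\le r$. Let $E\subseteq V^i$ consist of the extensions of $y$ for which every prefix of the extended tuple is heavy. We claim that
$$\Pr(E)\ge z^i.\tag{4}$$
Let $x'\in V^r$ be uniform. Conditioning on the first prefix that is not heavy shows that
$$\Pr\big((y,x')\in R\text{ and }(x'_1,\dots,x'_i)\notin E\big)\le\theta.$$
The same holds for each cyclic shift of $x'$. So with probability at least $\delta-\theta-r\theta\ge z^r$, all $r$ cyclic intervals of length $i$ in $x'$ lie in $E$. Each coordinate belongs to exactly $i$ of these intervals. Finner's generalised Hölder inequality [5] therefore bounds this probability by $\Pr(E)^{r/i}$, which proves (4).

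Let $I\le r$ be maximal such that all prefixes of $x$ of length at most $d+I$ are heavy. By (4), $\Pr(I\ge i)\ge z^i-o(1)$. If $I=r$, then $k$ is a cut.

For $i<r$, the event $I=i$ depends only on the first $d+i+1$ coordinates. So it exposes only the first entry of the suffix after position $d+i$, which has length $r-i$. Put $u=r-d$. By (4), this suffix is heavy with conditional probability at least $z^{\max(u-i,0)}-o(1)$. This bound increases with $i$, so
$$\Pr(x\text{ has a cut})+o(1)\ge z^u+\sum_{i=0}^{u-1}z^i(1-z)z^{u-i}=z^u\big(1+u(1-z)\big).$$

The right side is $(1+\lambda)e^{-\lambda}-O(1/k)$, where $\lambda=w(2-w)\le1$.

- If $w\le3/2$, then $(1+\lambda)e^{-\lambda}>0.73$ and $\delta\ge1-e^{-1/3}>0.28$.
- If $w\ge3/2$, then $\lambda\le3/4$, so $(1+\lambda)e^{-\lambda}>0.82$, and $\delta\ge1-e^{-1/4}>0.22$.

In both cases (3) proves the lemma, as $k$ is large. ∎

**Proof of (F4).** By Lemma 13, some edge of $F'$ splits. Order it with $D_2$ first and $D_1$ last. It is then a step between two states of $K(F)$. Close it up in $F$.

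**Proof of (F3).** Put $R'=R(F-L)$. Its edges cover $V\setminus L$ and form a connected hypergraph. By Lemma 12(ii), every integer vector on $V\setminus L$ with sum divisible by $q$ is a difference of $K(F-L)$-vectors. So it suffices to find, for each $v\in L$, a closed walk meeting $K(F-L)$ that uses $v$ once and no other vertex of $L$.

More than a $\delta$ fraction of the $k$-subsets of $V\setminus L$ contain a $(k-1)$-set $g$ with $g\cup\{v\}\in F$. Apply Lemma 13 to $F-L$. We obtain such a set $g$ with disjoint $D_1,D_2\subseteq g$, of size at most $\Delta$, such that each $g\setminus D_i$ lies in an edge of $R'$.

Put $a=\lfloor k/q\rfloor$. The intervals $I_1=(\ell,k]$ and $I_2=((a-1)q,aq]$ both contain $\ell+1$, and both have length $q\ge2\Delta+1$. So we can order $g\cup\{v\}$ with $v$ at position $\ell+1$ and with $D_i$ in positions from $I_i$.

Start with this ordered edge, and rotate it by $q$ places $a-1$ times. This gives a walk with $a$ steps that uses $v$ once. Its first state lies in $g\setminus D_1$ and its last state lies in $g\setminus D_2$. Close it up in $F-L$.

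This completes the frame, and Theorem 4 gives Theorem 2(b). ∎

## 6. Proof of Theorem 3

A *tight component* of an $r$-graph is an $(r-1)$-component. The *shadow* $\partial C$ is the family of $(r-1)$-sets contained in edges of $C$.

Let $r'$ be the odd element of $\{r,r+1\}$, and put $\beta=\beta_{r'}$. Standard binomial estimates give $\beta\le0.8/\sqrt r$. They also show that $\beta$ and $\beta_r$ both equal $\sqrt{2/(\pi r)}+O(r^{-3/2})$.

We use four known results.

- **(K1)** [18, Theorem 1.4 and Sections 2–3], based on Harper's isoperimetric theorem [9]. Every $r$-graph of density at least $1-\beta$ has a tight component of density at least $1/2-o(1)$. If a tight component has density $x$, then the non-edges have density at least $\Psi(x)-o(1)$, where $\Psi$ is a nonnegative concave function on $[0,1]$ with $\Psi(1/2)\ge\beta$. (This is the function $\Phi_r$ of [18]. It is a minimum of functions shown to be concave in the proof of their Lemma 2.4.) In particular, $\Psi(x)\ge(1-|2x-1|)\beta$.
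- **(K2)** [17]. For $\varepsilon>0$ and large $n$, an $n$-vertex $3$-graph of density at least $5/8+\varepsilon$ has a tight component of density greater than $1/2$ that contains a matching of size at least $n/4$.
- **(K3)** [6]. Every nonempty $r$-graph $C$ has a matching of size at least $|C|/|\partial C|$.
- **(K4)** [11]. Consider $r$ independent identically distributed random variables with standardised third absolute moment $\rho$. The distribution function of their standardised sum differs from the normal distribution function $\Phi$ by at most $0.31(\rho+1)/\sqrt r$.

For part (a), put $b=\beta$. For part (b), we may assume $r\ge1000$, and we put $b=(1-8/\sqrt r)\beta$. By (1) and Theorem 4, it suffices to construct a frame at $\delta=1-b$.

Let $F\in\mathcal G$. For a $d$-set $S$, let $N(S)$ be the $r$-graph on $V$ of sets completing $S$ to an edge. Its non-edges have density at most $b-\alpha/2$. By (K1), it has a tight component $C(S)$ whose density $x$ satisfies
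$$x\ge\tfrac12+\gamma,\qquad\text{and in part (b) also}\qquad x>\tfrac12+\frac4{\sqrt r},\tag{5}$$
where $\gamma=\gamma(\alpha)>0$. Distinct tight components have disjoint shadows, and a shadow is at least as dense as its family. So $\partial C(S)$ has density at most $x+b$. For large $n$ this gives
$$\frac{n\,|\partial C(S)|}{|C(S)|}<r(1+2b).\tag{6}$$

Any two of the graphs $C(S)$ share an edge. Hence all the edges $S\cup f$ with $f\in C(S)$ lie in one tight component $R=R(F)$ of $F$. It has degree at least $1/2+\gamma$.

### 6.1 Orderings, and properties (F1), (F3) and (F4)

Call two ordered edges of $R$ *adjacent* if they differ in one coordinate. The next lemma adapts the switcher argument of [14].

**Lemma 14.** This adjacency graph is connected.

*Proof.* For a connected class $O$, let $G\le S_k$ be the group of coordinate permutations preserving $O$. A permutation lies in $G$ as soon as it maps one member of $O$ into $O$. Every edge of $R$ has an ordering in $O$, so it suffices to show that $G=S_k$ for some $O$.

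Suppose that $e\in O$, and that the faces obtained by deleting its $i$th and $j$th vertices have a common neighbour. Using this neighbour as a temporary entry, three moves exchange the two vertices. So $(i\,j)\in G$.

Fix $S$. For $f\in C(S)$ and $v\in f$, let $c_vn$ be the number of edges of $C(S)$ containing $f\setminus\{v\}$. The average of $\sum_{v\in f}1/c_v$ over all $f$ is the left side of (6). Since $b\le0.8/\sqrt r\le\sqrt{r-1}/r$, some $f$ satisfies $\sum_{v\in f}1/c_v<r+2\sqrt{r-1}$.

For this $f$ we have $c_{\max}+c_{\min}>1$. Otherwise the Cauchy–Schwarz inequality would give
$$\sum_{v\in f}\frac1{c_v}\ge\frac{r-1}{c_{\max}}+\frac1{1-c_{\max}}\ge r+2\sqrt{r-1}.$$
So one face of $f$ has a common neighbour with every other face. Choose $O$ to contain an ordering of $S\cup f$ with $S$ first. Then $G$ contains all permutations of the last $r$ coordinates.

We can move freely within $C(S)$. We can also change one coordinate of $S$ to get a $d$-set $S'$, using a common edge of $C(S)$ and $C(S')$. It follows that $O$ contains $(S',f')$ for every ordered $d$-set $S'$ and every ordered edge $f'$ of $C(S')$. Thus $G$ also contains all permutations of the first $d$ coordinates.

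The relation "$i=j$ or $(i\,j)\in G$" is a $G$-invariant equivalence relation. So either $G=S_k$, or $G$ preserves the partition $\{[d],[k]\setminus[d]\}$.

Finally, $\sum_S|C(S)|>\frac12\binom kd\binom nk\ge2\binom nk$. So some edge equals $S\cup f$ with $f\in C(S)$ for three different sets $S$. Two of these sets are not complementary in that edge. The corresponding orderings both lie in $O$, so $G$ does not preserve the partition. ∎

Concatenating adjacent ordered edges gives a walk. By Lemma 14, the ordered $(k-1)$-subsets of edges of $R$ therefore form a component, which we take as $K(F)$.

(F1) holds because $R(F)$ has density at least $1/2+\gamma$. For the same reason $F'$ shares an edge with $R(F)$, and going once around this edge gives (F4).

For (F3), we first show that the differences of $K(F)$-vectors form all of $\mathbb Z^V$. Any two vertices $u,v$ have a $(k-1)$-set $g$ with $g\cup\{u\},g\cup\{v\}\in R$. Going around these two edges gives the difference $\mathbf 1_u-\mathbf 1_v$. There are closed walks with $k$ steps. There is also one whose number of steps is $1$ modulo $k$: rotate an ordered edge once and return by Lemma 14. This proves the claim.

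Now let $L=\{v\}$. By density, some $g$ in the shadow of $R(F-v)$ has $g\cup\{v\}\in F$. Go once around this edge, and cancel $\mathbf 1_g$ using the claim for $F-v$. This proves (F3).

### 6.2 Property (F2)

Going around an edge has that edge as its content. So it suffices to show that $R$ has a perfect fractional matching, which can then be taken rational.

Suppose not. By linear programming duality there are weights $w(v)\ge0$, with total less than $n/k$, such that every edge of $R$ has weight at least $1$. As in [1], let $S$ consist of the $d$ lightest vertices, and let $w_0<1/k$ be their mean weight. Define
$$Y(v)=\frac{k(w(v)-w_0)}{1-kw_0}\quad(v\notin S),\qquad Y(v)=0\quad(v\in S).$$
Then $Y\ge0$, the mean of $Y$ is less than $1$, and
$$\sum_{v\in f}Y(v)\ge k\quad\text{for every }f\in C:=C(S).\tag{7}$$

In particular, $C$ has no matching of size at least $n/k$. For $r=3$ this contradicts (K2). For $d\ge2rb$ it contradicts (K3) and (6). In the remaining case of part (a), we have $52\le d<1.6\sqrt r$, so $r>1000$. Thus we may assume $r\ge1000$ in both parts.

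We now show that the density $x$ of $C$ is too small. The idea is that removing the heaviest vertices barely lowers this density, while it bounds the weights and lowers their mean.

**Removing the heaviest vertices.** Let $T$ consist of the $\lceil3n/(2r)\rceil$ vertices with largest $Y$. Take a uniformly random $r$-tuple with exactly $j$ coordinates in $T$. Let $a_j$ be the probability that it is an edge of $C$, and let $b_j$ be the probability that it is not an edge of $N(S)$.

Changing one coordinate of an edge of $C$ gives either an edge of $C$ or a non-edge of $N(S)$. Replacing a random $T$-coordinate by a random vertex outside $T$ therefore shows that
$$a_{j+1}\le a_j+b_j.$$

Let $J\sim\mathrm{Bin}(r,|T|/n)$ and $\pi_j=\Pr(J=j)$. The ratios $\pi_{j+1}/\pi_j$ decrease, so $\pi_{j+i}/\pi_j\le\pi_i/\pi_0$. Hence $\Pr(J>j)\le\pi_j(1/\pi_0-1)$. For $r\ge1000$ and large $n$ we have $1/\pi_0<4.49$. Since $\sum_j\pi_jb_j\le b$, it follows that
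$$x\le a_0+\sum_jb_j\Pr(J>j)+o(1)\le a_0+3.5\,b\le a_0+\frac{2.8}{\sqrt r}.\tag{8}$$

**Bounding $a_0$.** Let $Z_1,\dots,Z_r$ be independent values of $Y$ at uniform vertices outside $T$. By (7), $a_0\le\Pr(\sum Z_i\ge k)$. Put
$$M=\min_TY,\qquad m=\mathbb EZ_1,\qquad\sigma^2=r\operatorname{Var}Z_1,\qquad t=k-rm.$$
Then $0\le Z_i\le M$ and $m\le1$, so $\sigma^2\le rM$. If $M\le1$ or $\sigma=0$, then $a_0=0$.

Otherwise, the bound on the mean of $Y$ gives $m\le1-\frac3{2r}(M-1)$. Therefore
$$t-M\ge d-\tfrac32+\tfrac M2\ge D\sqrt M,\qquad\text{where }D=\sqrt{\max(2d-3,0)}.$$

If $t\ge1.3\sigma$, Cantelli's inequality gives $a_0\le1/(1+1.3^2)<0.38$.

If $t<1.3\sigma$, then $\Phi(t/\sigma)\ge\frac12+0.31\,t/\sigma$, because $\Phi$ is concave on $[0,\infty)$ and $\Phi(1.3)>0.903$. In (K4) we have $\rho\le M\sqrt r/\sigma$. Hence
$$a_0\le\frac12-0.31\,\frac{t-M}\sigma+\frac{0.31}{\sqrt r}\le\frac12-\frac{0.31(D-1)}{\sqrt r}.$$

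Combining these bounds with (8), and using $r\ge1000$, we get
$$x\le\max\Big\{0.47,\ \frac12+\frac{2.8-0.31(D-1)}{\sqrt r}\Big\}.$$

If $d\ge52$, then $0.31(D-1)\ge0.31(\sqrt{101}-1)>2.8$, so $x<1/2$. For every $d$ we have $x\le1/2+3.11/\sqrt r$. These bounds contradict (5) in parts (a) and (b) respectively. So (F2) holds, and Theorem 3 follows. ∎
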